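\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tikz}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\old}{\operatorname{old}}
\newcommand{\new}{\operatorname{new}}

\title{Match quality and hospital incentives in kidney exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kidney exchange clearinghouses score exchanges by quality, while hospitals
decide which patient--donor pairs to submit and may match the others
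themselves. When all exchanges count equally, a strategy-proof lottery
secures half of the maximum welfare. Ashlagi, Fischer, Kash, and Procaccia
left the weighted problem open. We show that no strategy-proof mechanism,
deterministic or random, guarantees a positive fraction of the maximum
weight. This holds with two hospitals and with weights arbitrarily close to
one another. Across disjoint markets without internal exchanges, a list of
match rates is compatible with strategy-proofness precisely when it sums to
at most one. The proof nests conflict cycles so that the hospitals' claims on
a lottery accumulate. It relies on a hospital's freedom to match pairs that
the clearinghouse returns unmatched. Without this recourse, deterministic
mechanisms still have no guarantee, but a strategy-proof lottery secures
$2/15$ of the maximum weight for any number of hospitals.
\end{abstract}
\maketitle

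\section{Introduction}\label{sec:intro}

A hospital with incompatible patient--donor pairs has two ways to arrange
transplants. It can submit the pairs to a clearinghouse, or it can match them
with one another. Hospitals make extensive use of the second option, and the
resulting fragmentation costs transplants \citep{AAAFK2019}. For pairwise
exchange, there is a well-known answer when only the number of transplants
matters. The Mix-and-Match mechanism of \citet{AFKP2015} makes it a dominant
strategy to submit every pair, and it carries out at least half of the
maximum number of exchanges in expectation.

In practice, exchanges differ in quality, and clearinghouses use scores that
reflect medical criteria \citep{Biro2021}. \citet{AFKP2015} list the
introduction of weights among their open problems.\footnote{See the paragraph
``Open problems and future work'' in the introduction of the conference
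version, arXiv:1006.1881.} We ask whether any strategy-proof mechanism has a
welfare guarantee once exchanges carry weights. When none does, we ask what a
clearinghouse must change to obtain one.

We keep their model and add a verifiable weight to each exchange. Both
patients in an exchange obtain its weight, and a hospital cares about the
total obtained by its own patients. Weights therefore create no direct
disagreement about the quality of an exchange. A hospital may withhold pairs.
It also has \emph{recourse}: after the clearinghouse has run, it may match
the withheld pairs with one another or with its submitted pairs that remain
unmatched.

Even a small difference in weights can put two hospitals in conflict. Suppose
North has pairs $t,b,t'$ and South has pairs $s,b',s'$, arranged as in
Figure~\ref{fig:cycle}. There are two ways to match all six. The one that uses
$ts$ leaves North with its better internal exchange, and the one that uses
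$t's'$ leaves South with its better internal exchange. North can withhold $b$
and $t'$, match them itself, and ask the clearinghouse only for $ts$. South
can do the same with $b'$ and $s$. If the clearinghouse grants such requests,
each hospital can impose the matching it prefers. No single matching then
keeps both hospitals truthful.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\node[draw,circle,minimum size=8mm] (t) at (-1.2,1) {$t$};
\node[draw,circle,minimum size=8mm] (b) at (-3,0) {$b$};
\node[draw,circle,minimum size=8mm] (tt) at (-1.2,-1) {$t'$};
\node[draw,rectangle,minimum size=7mm] (s) at (1.2,1) {$s$};
\node[draw,rectangle,minimum size=7mm] (bb) at (3,0) {$b'$};
\node[draw,rectangle,minimum size=7mm] (ss) at (1.2,-1) {$s'$};
\draw (t)--node[above]{$1$}(s);
\draw (tt)--node[below]{$1$}(ss);
\draw[line width=1.4pt] (b)--node[above left]{$1$}(t);
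\draw[line width=1.4pt] (b)--node[below left]{$1+\delta$}(tt);
\draw[line width=1.4pt] (bb)--node[above right]{$1+\delta$}(s);
\draw[line width=1.4pt] (bb)--node[below right]{$1$}(ss);
\end{tikzpicture}
\caption{A conflict cycle. North (hospital~1) owns the circles, and South
(hospital~2) owns the squares. Bold edges are internal exchanges. Labels are
weights, with $\delta>0$ small.}
\label{fig:cycle}
\end{figure}

This example is a conflict cycle in the sense that \citet{EY2026} use to study
exchange rights and vacancy priorities: an even cycle has two pairings, and
whichever is chosen, someone can force the other by refusing an option. It
rules out deterministic mechanisms (Proposition~\ref{prop:cycle}). It does
not by itself rule out lotteries. The clearinghouse could grant each request
half of the time and flip a coin between the two matchings.

We show that recourse defeats such compromises. After a compromise has been
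reached, a hospital with a few more pairs can value either of the two external
exchanges almost equally. It can also withhold those pairs and recreate the
market in which the compromise was reached. It therefore has a claim on the
\emph{sum} of the two probabilities. A new conflict cycle sets this claim
against a third exchange, and the process repeats until the claims exceed one.

Our main result identifies exactly what remains possible. Consider disjoint
markets of equal size, each consisting of nonoverlapping exchanges between
the same two hospitals. A strategy-proof mechanism can match prescribed
fractions of these markets if and only if the fractions sum to at most one
(Theorem~\ref{thm:main}). Hence no strategy-proof mechanism guarantees any
positive fraction of the maximum weight (Corollary~\ref{cor:main}). The
conclusion holds when all weights lie in $[1,1+\varepsilon]$, for every
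$\varepsilon>0$. At $\varepsilon=0$, the guarantee of one half is available.

We next examine how far the impossibility extends. With at most $N$ pairs, the
approximation ratio is at least $\lfloor N/8\rfloor$. With integer weights,
it grows without bound as the scoring scale becomes finer
(Proposition~\ref{prop:bounded}). Tolerating manipulations that raise a
hospital's gain from participation by a small fraction still leaves a large
ratio (Proposition~\ref{prop:approx}).

Finally, we show that a guarantee returns if hospitals lose recourse. The
\emph{random-multiplier mechanism} draws an independent multiplier for each
hospital and computes one maximum-weight matching. Without recourse, it is
strategy-proof and secures $2/15$ of the maximum weight, whatever the weights
and the number of hospitals (Theorem~\ref{thm:norecourse}).

\subsection{Related literature}

Our paper belongs to the literature on hospital incentives in kidney exchange.
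\citet{AFKP2015} give the factor-two lottery for the unweighted model.
\citet{CFP2015} obtain the factor $3/2$ for two hospitals, and \citet{EK2015}
reduce the variance of hospitals' utilities. The lower bounds in the first two
of these papers are constants no larger than two. They build on an example
that \citet{AFKP2015} attribute to Roth, S\"onmez, and \"Unver. Other work
obtains near-efficiency from large or random markets
\citep{AR2014,TP2015,BG2021}. Our results concern the worst case. We know of
no earlier determination of whether a finite ratio is possible with exchange
weights.

Weights have been studied under other incentive requirements. \citet{GMP2009}
consider weighted matchings that give each organization at least what it can
obtain alone, without requiring truthful reports. \citet{DG2010} and
\citet{CKKM2026} design strategy-proof mechanisms for weighted problems in
which agents withhold edges or items. Here a hospital withholds vertices, two
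hospitals share the benefit of an external edge, and a second round of
matching follows the first.

The starting point of our proof is the necessity argument of \citet{EY2026}.
They show that a cycle combining exchange rights with priorities prevents
strategy-proof implementation, because a participant can truncate her
preferences and force the alternative pairing. Forcing arguments of this kind
go back to \citet{Roth1982} and \citet{Sonmez1999}. In our setting, withholding
plays the role of truncation, and Proposition~\ref{prop:cycle} is a direct
adaptation of their argument. The rules of \citet{EY2026} are deterministic,
so one cycle suffices for them. The new step here is to nest cycles so that
the probabilities forced by successive conflicts add up.

The proof of Theorem~\ref{thm:norecourse} uses the envelope formula familiar
from mechanism design with transfers \citep{Myerson1981,MS2002}. Averaging
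over a hospital's multiplier makes its expected utility equal to its marginal
contribution to an auxiliary objective.

\section{Model}\label{sec:model}

\subsection{Pairs, weights, and matchings}

There are $n\ge2$ hospitals. Each has an unlimited supply of names for its
patient--donor pairs. An \emph{instance} is a finite simple graph $G$ whose
vertices are pairs and whose edges are feasible two-way exchanges. Hospital
$i$ owns the vertices in $V_i$, which may be empty. Each edge $e$ has a weight
$w(e)>0$. An edge is \emph{internal} if one hospital owns both endpoints and
\emph{external} otherwise. For $\varepsilon>0$, let $\G_\varepsilon$ be the set
of instances with all weights in $[1,1+\varepsilon]$.

For a matching $M$, let $V(M)$ be the set of matched vertices and $w(M)$ the
total weight. Each matched vertex obtains the weight of its edge. Hospital
$i$'s utility $u_i(M)$ is the sum over its vertices, so it counts an internal
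edge twice and an external edge once. Total utility is $2w(M)$.\footnote{If
the two sides of an exchange may value it very differently, an impossibility
is immediate. Take a path $x,y,z$ in which hospital~2 owns $y$ and $z$, each
worth $1$ when matched, and hospital~1 owns $x$, worth $L$. Hospital~2 can
secure $2$ alone, so a strategy-proof mechanism must always select $yz$.
Welfare is $2$ rather than $L+1$. Common weights remove this obstacle.}
We write $\opt(S)$ for the maximum weight of a matching in the subgraph
induced by a vertex set $S$, and $\opt(G)$ for the maximum in $G$.

A \emph{mechanism} $\varphi$ assigns to each instance a lottery over its
matchings. It may depend on the names of the vertices, and we impose no
computational restriction. It has \emph{ratio} $\rho$ on a set of instances if
$\E\,w(\varphi(G))\ge\opt(G)/\rho$ for every $G$ in the set.

\subsection{Withholding and recourse}

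Hospital $i$ may withhold any set $H\subseteq V_i$. The mechanism then sees the
induced instance $G-H$ and selects a matching $M$. The hospital cannot
misreport edges or weights, and it cannot undo an exchange in $M$. It then
matches its remaining vertices optimally. Its expected utility is
\[
U_i(G,H)=\E\bigl[u_i(M)+2\opt(V_i\setminus V(M))\bigr],
\qquad M\sim\varphi(G-H).
\]

\begin{definition}[Strategy-proofness]\label{def:sp}
A mechanism is \textbf{strategy-proof (SP)} if
$\E\,u_i(\varphi(G))\ge U_i(G,H)$ for every instance $G$, hospital $i$, and
set $H\subseteq V_i$. It is \textbf{SP without recourse} if, for all such $G$,
$i$, and $H$,
\[
\E\,u_i(\varphi(G))\ge\E\,u_i(\varphi(G-H))+2\opt(H).
\]
\end{definition}

With unit weights, SP is the requirement of \citet{AFKP2015}. It implies SP
without recourse, which lets a hospital match withheld pairs only with one
another. A mechanism satisfies either property \emph{universally} if it is a
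fixed lottery over deterministic mechanisms with that property.

Hospital $i$'s \emph{surplus} is its utility minus $2\opt(V_i)$, the utility it
can obtain alone. Taking $H=V_i$ shows that either property gives each
hospital a nonnegative expected surplus.

\section{Conflict cycles and impossibility}\label{sec:impossibility}

We first use one conflict cycle to rule out deterministic mechanisms. We then
nest conflict cycles to rule out lotteries. Both arguments require good
performance only in markets of a very simple kind.

\subsection{Conflict cycles}

A \emph{plain market of size $m$} consists of $m$ disjoint edges of weight one
between hospitals~1 and~2. It has no internal edges, and matching all $m$
edges gives both hospitals their highest possible utility.

\begin{proposition}[One conflict cycle]\label{prop:cycle}
Fix $\varepsilon>0$ and two vertex-disjoint plain markets of size one. A
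deterministic mechanism that is SP without recourse on $\G_\varepsilon$ selects
the edge in at most one of them. Consequently, no mechanism that is universally
SP without recourse has a finite ratio on $\G_\varepsilon$.
\end{proposition}

To see why, call the edges $ts$ and $t's'$ and complete them to the cycle in
Figure~\ref{fig:cycle}. Suppose the mechanism selects each edge when it stands
alone. If North withholds $b$ and $t'$, South still wants $ts$ and could make
it stand alone. The mechanism must therefore select $ts$, so North can force
its preferred pairing. By symmetry, South can force the other one. The proof
is in Appendix~\ref{app:norecourse}.

\subsection{Nested conflicts}

A \emph{background} is an instance $\Gamma$ containing only pairs of hospitals
other than~1 and~2. It may be empty. Given $\Gamma$, the \emph{match rate} of a
mechanism in a plain market $F$ is the expected fraction of the edges of $F$
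that it selects in the disjoint union $F\cup\Gamma$.

\begin{theorem}[Attainable match rates]\label{thm:main}
Fix $\varepsilon>0$, a background in $\G_\varepsilon$, vertex-disjoint plain
markets $F_1,\dots,F_K$ of the same size, and numbers $q_1,\dots,q_K\ge0$. The
following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $q_1+\dots+q_K\le1$.
\item Some universally SP mechanism on $\G_\varepsilon$ has match rate $q_k$ in
$F_k$ for every $k$.
\item Some SP mechanism on $\G_\varepsilon$ has match rate $q_k$ in $F_k$ for
every $k$.
\end{enumerate}
\end{theorem}

For sufficiency, the mechanism draws one market $F_k$ before seeing any report.
It permits no other external exchanges and carries out all of $F_k$ if both
hospitals benefit. Each hospital then faces a single offer, so no conflict
arises. The theorem says that no SP mechanism can do better in plain markets.

\begin{corollary}[No welfare guarantee]\label{cor:main}
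Fix $n\ge2$ and $\varepsilon>0$. No SP mechanism has a finite ratio on
$\G_\varepsilon$. More precisely, for every such mechanism, every $m\ge1$, and
every $\gamma>0$, there is an instance consisting of $m$ disjoint external
edges of weight one in which the expected number of exchanges is less than
$\gamma$. If $n\ge2m$, the instance can be chosen so that no hospital owns more
than one pair.
\end{corollary}

Thus neither an additive allowance in the welfare guarantee nor a large number
of small hospitals removes the impossibility. A mechanism that ignores the
names of vertices has the same match rate in all plain markets of a given size.
If it is SP, that rate is zero.

We explain necessity for markets of size one, writing $e_k$ for the edge of
$F_k$. Each hospital attaches an internal path to its endpoint of $e_k$. The
weights on the path almost cancel the benefit of $e_k$. Using $e_k$ shifts the
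hospital's internal exchanges along the path and frees the last vertex, which
we call an \emph{end}. The vertex before it, the \emph{hub}, is also adjacent
to the ends of all earlier paths (Figure~\ref{fig:lane}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\foreach \k/\y in {1/1.7,2/0}{
 \node[draw,rectangle,minimum size=6mm] (s\k) at (-2.2,\y) {};
 \node[draw,circle,minimum size=7mm] (t\k) at (0,\y) {};
 \node[draw,circle,minimum size=7mm] (r\k) at (2,\y) {};
 \node[draw,circle,minimum size=10mm,inner sep=1pt] (u\k) at (4.6,\y) {hub};
 \node[draw,circle,minimum size=10mm,inner sep=1pt] (z\k) at (7,\y) {end};
 \draw (s\k)--node[above]{$e_{\k}$}(t\k);
 \draw[line width=1.4pt] (t\k)--(r\k);
 \draw[line width=1.4pt] (u\k)--(z\k);}
\draw[dashed] (r1)--(u1);
\draw[dashed] (r2)--node[below]{bonus $\beta$}(u2);
\draw[dashed] (u2)--node[above left,inner sep=1pt]{$\alpha$}(z1);
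\end{tikzpicture}
\caption{Hospital~1's first two paths, in the shortest version of the
construction. Bold edges form its best matching without external exchanges.
Dashed edges are its other internal edges. The second hub earns bonus $\beta$
when $e_2$ is used and can earn bonus $\alpha$ when only $e_1$ is used.}
\label{fig:lane}
\end{figure}

The newest hub can earn one of two small bonuses. It earns $\beta$ when the new
edge $e_k$ is used. Otherwise, it can earn $\alpha$ whenever \emph{some} older
edge is used, by taking the end that has been freed. Both bonuses are much
larger than all earlier ones, so the hospital now values the older edges almost
equally. We give hospital~1 a much larger $\alpha$ than $\beta$ and hospital~2
the reverse.

Suppose that, before the newest paths were added, the mechanism used an
external edge with probability $\pi$. Hospital~1 can withhold its newest path
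and still collect $\alpha$ through recourse. Once it has done so, hospital~2
also wants an older edge and can restore the earlier instance. Hospital~1
can therefore force the use of an older edge with probability almost $\pi$.
Hospital~2 can instead submit only its endpoint of $e_k$. Hospital~1 then wants
$e_k$ and can make it stand alone, so hospital~2 can force $e_k$ with
probability almost $q_k$. The two claims compete for hospital~1's hub. Some
external edge must now be used with probability almost $\pi+q_k$. After $K$
steps, this probability is almost $q_1+\dots+q_K$, and it cannot exceed one.
Longer paths bring all weights close to one. Appendix~\ref{app:impossibility}
gives the full proof.

\section{Bounded markets and approximate incentives}\label{sec:robustness}

The construction uses more pairs and finer weights as $K$ grows. A
clearinghouse may face limits on both.

\begin{proposition}[Bounded markets and integer weights]\label{prop:bounded}
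\leavevmode
\begin{enumerate}[label=(\roman*)]
\item On instances with at most $N$ vertices and weights in $[1,2]$, every SP
mechanism has ratio at least $\lfloor N/8\rfloor$.
\item Let $K\ge1$ and $W\ge4(28K)^{2K}$ be integers. On instances with weights
in $\{1,\dots,W\}$, every SP mechanism has ratio at least $2K/3$. The ratio is
therefore $\Omega(\log W/\log\log W)$.
\end{enumerate}
\end{proposition}

The manipulations in our proof yield small gains relative to a hospital's
total utility. This is unavoidable when weights are nearly equal. On
$\G_\varepsilon$, running Mix-and-Match while ignoring the weights has ratio
$2(1+\varepsilon)$, and withholding raises total utility by a factor of at most
$1+\varepsilon$. The picture changes if we measure a manipulation against the
surplus that the clearinghouse provides.

\begin{proposition}[Approximate incentives]\label{prop:approx}
Fix $\varepsilon,\delta>0$. Suppose that, for every $G\in\G_\varepsilon$, every
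hospital $i$, and every $H\subseteq V_i$,
\[
U_i(G,H)-2\opt(V_i)\le(1+\delta)\bigl(\E\,u_i(\varphi(G))-2\opt(V_i)\bigr).
\]
Then $\varphi$ has ratio at least $1/(2\delta+\delta^2)$ on $\G_\varepsilon$.
\end{proposition}

Each claim in the nested construction passes through two incentive
constraints, so it now shrinks by a factor of $(1+\delta)^2$ at each step. The
claims form a geometric series whose sum must be at most one. Both propositions
are proved in Appendix~\ref{app:impossibility}.

\section{Exchange without recourse}\label{sec:norecourse}

A hospital in the nested construction profits by matching a withheld hub with
a submitted end that comes back unmatched. Suppose the clearinghouse can
prevent this, for example by requiring that a submitted pair be matched only
through the clearinghouse. Proposition~\ref{prop:cycle} still applies, so any
guarantee must rely on incentives that hold in expectation. The
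\emph{random-multiplier mechanism} provides one.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \textbf{Multipliers.} Draw $\lambda_1,\dots,\lambda_n$ independently and
uniformly from $[0,1]$.
\item \textbf{Scores.} Give an internal edge $e$ of hospital $i$ the score
$2\lambda_iw(e)$. Give an external edge $e$ between hospitals $i$ and $j$ the
score $(\lambda_i+\lambda_j-1)w(e)$.
\item \textbf{Matching.} Select a matching of maximum total score, breaking
ties by a fixed order.
\end{enumerate}

\begin{theorem}[A guarantee without recourse]\label{thm:norecourse}
For any number of hospitals and arbitrary positive weights, the
random-multiplier mechanism is SP without recourse and has ratio $15/2$.
\end{theorem}

The maximum score rises with $\lambda_i$ at a rate equal to hospital $i$'s
utility. Its expected utility is therefore the maximum score at $\lambda_i=1$
minus the maximum score at $\lambda_i=0$. At $\lambda_i=0$, none of its edges
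has a positive score, so its report is irrelevant. At $\lambda_i=1$, an
internal exchange scores exactly what it is worth to the hospital. Withholding
pairs thus lowers the maximum score by at least as much as the hospital earns
from them alone. For the welfare bound, each edge of an optimal matching
contributes at least one sixth of its weight to the expected maximum score.
The proof is in Appendix~\ref{app:norecourse}.

\section{Conclusion}

With recourse, weighted kidney exchange admits no strategy-proof welfare
guarantee, however close the weights are to one another. A single conflict
cycle excludes deterministic mechanisms, and nested conflict cycles exclude
lotteries. A guarantee becomes possible when recourse is removed and incentives
are required only in expectation. The table summarizes these results, which
hold for every $n\ge2$.

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
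Incentive requirement & With recourse & Without recourse\\
\midrule
Deterministic or universal & No finite ratio & No finite ratio\\
In expectation & No finite ratio & Ratio $15/2$\\
\bottomrule
\end{tabular}
\end{center}

We do not claim that $15/2$ is the best ratio without recourse. Our results
also leave open what a coarse scoring scale can achieve with recourse.
Proposition~\ref{prop:bounded} shows that no guarantee is uniform in the number
of grades. Whether a finite ratio exists for each fixed number of grades
remains to be determined.

\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Impossibility proofs}\label{app:impossibility}

Fix a background $\Gamma$ and vertex-disjoint plain markets $F_1,\dots,F_K$ of
size $m$. Write the edges of $F_k$ as $e_{k,c}$ for $c=1,\dots,m$, and call
their endpoints \emph{terminals}. Fix $\kappa\in(0,1]$ and a mechanism
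$\varphi$ such that, on the instances constructed below,
\begin{equation}\label{eq:kappa}
\E\,u_i(\varphi(G))-2\opt(V_i)\ \ge\ \kappa\bigl(U_i(G,H)-2\opt(V_i)\bigr)
\end{equation}
for $i=1,2$ and all $H\subseteq V_i$. SP is the case $\kappa=1$. Let $q_k$ be
the match rate of $\varphi$ in $F_k$.

\subsection{The construction}

Choose an integer $h\ge1$ and a number $\theta\in(0,1/2]$. Set $\eta=1/h$ and
\[
a_k=\eta\,\theta^{2(K-k)+2},\qquad
A_k=\eta\,\theta^{2(K-k)+1},\qquad
B_k=\sum_{j=1}^kA_j,
\]
with $B_0=0$. Since $A_{k-1}=\theta a_k$ and $1/(1-\theta^2)\le2$,
\begin{equation}\label{eq:scales}
a_k=\theta A_k,\qquad B_{k-1}\le2\theta a_k,\qquad B_K\le\eta.
\end{equation}
For hospital~1, let $(\alpha_k,\beta_k)=(A_k,a_k)$. For hospital~2, let
$(\alpha_k,\beta_k)=(a_k,A_k)$.

For each of these hospitals and each $(k,c)$, create an internal path
\[
\ell_0,\ r_0,\ \ell_1,\ r_1,\ \dots,\ \ell_h,\ r_h,
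\]
where $\ell_0$ is the hospital's endpoint of $e_{k,c}$ and all other vertices
are new. We call $\ell_0,\dots,\ell_h$ \emph{left} vertices and
$r_0,\dots,r_h$ \emph{right} vertices. The vertex $\ell_h$ is the \emph{hub},
$r_h$ is the \emph{end}, and the edges $\ell_jr_j$ are \emph{default} edges.
Join the hub of path $(k,c)$ to the end of the same hospital's path $(k',c)$
for every $k'<k$. There are no other internal edges. Every internal edge joins
a left vertex to a right vertex.

Give the vertices the \emph{potentials}
\[
y(\ell_j)=1+j/h,\qquad y(r_j)=1-j/h.
\]
Ends have potential zero, and all other vertices have potential at least
$\eta$. On path $(k,c)$, the edge $r_{h-1}\ell_h$ has \emph{bonus} $\beta_k$.
Each edge from the hub of that path to an earlier end has bonus $\alpha_k$. All
other edges have bonus zero. An internal edge $xx'$ with bonus $b$ has weight
\[
w(xx')=\tfrac12\bigl(y(x)+y(x')+b\bigr).
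\]
The sum $y(x)+y(x')$ is $2$ or $2+1/h$, and $0\le b\le1/h$. All weights
therefore lie in $[1,1+1/h]$.

The \emph{pool of stage $k$} of a hospital is the subgraph induced by its paths
$(k',c)$ with $k'\le k$. Denote it by $X_k$ for hospital~1 and $Y_k$ for
hospital~2. The pools of stage~0 are empty. The paths with a given $c$ form a
\emph{lane} of the pool. Let $T_k$ and $S_k$ be the endpoints of $F_k$ owned by
hospitals~1 and~2, respectively. We write $G(X,Y)$ for the instance consisting
of $\Gamma$, the reports $X$ and $Y$ of the two hospitals, and every edge
$e_{k,c}$ whose endpoints are both reported. In particular,
$G(T_k,S_k)=F_k\cup\Gamma$.

\subsection{Surplus in a lane}

Suppose a hospital holds its pool of stage $k$, and let $M$ be a matching. The
\emph{bonus} of a lane is the total bonus of its edges in $M$. Its \emph{loss}
is the total potential of its unmatched vertices. The lane is \emph{complete}
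if its loss is zero and \emph{active} if one of its terminals is matched
externally. An incomplete lane has loss at least $\eta$. Every edge with a
positive bonus is incident to a hub, so a lane's bonus lies in $[0,B_k]$.

For $k\ge1$, lane $c$ is \emph{new} if $e_{k,c}\in M$, and it is \emph{old} if
it is active but not new. Each active lane is thus either old or new, and never
both.

\begin{lemma}\label{lem:lane}
Suppose a hospital holds its pool of stage $k$.
\begin{enumerate}[label=(\roman*)]
\item A complete lane that is not active is matched by its default edges. A
complete lane that is active has an unmatched end.
\item The hospital's surplus is the sum over lanes of bonus minus loss.
\item If $k\ge1$, then in each lane bonus minus loss is at most
\[
B_{k-1}+\alpha_k\mathbf 1[\text{the lane is old}]
+\beta_k\mathbf 1[\text{the lane is new}].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
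\emph{Part (i).} A lane has equally many left and right vertices, and in a
complete lane every left vertex is matched. If the lane is not active, it is
therefore perfectly matched by internal edges. The end of its last path is
adjacent only to that path's hub, so they are matched together. This forces
$r_{h-1}$ to be matched with $\ell_{h-1}$, and so on along the path. Deleting
the path and repeating gives the default matching.

If the lane is active, some left vertex is matched externally. Right vertices
have only left neighbors in their own lane, so one of them is unmatched. By
completeness it has potential zero and is an end.

\emph{Part (ii).} An internal edge $xx'$ with bonus $b$ gives the hospital
$y(x)+y(x')+b$. An external edge gives it $1$, the potential of its terminal.
Its utility is thus the total potential of its pool plus the sum of bonus
minus loss. It remains to show that $2\opt(V_i)$ equals the total potential.
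The default matching attains this value. Under any internal matching, a
complete lane has bonus zero by part~(i), and an incomplete lane has bonus at
most $B_K\le\eta$, which does not exceed its loss.

\emph{Part (iii).} The first $k-1$ hubs contribute at most $B_{k-1}$, and the
last contributes at most $A_k\le\eta$. This proves the bound for an incomplete
lane. Suppose the lane is complete. If it is not active, its bonus is zero. If
it is new, then on its last path $r_0$ must be matched with $\ell_1$, then
$r_1$ with $\ell_2$, and so on up to $r_{h-1}$ with $\ell_h$. The last hub
contributes $\beta_k$. If it is old, then on its last path $\ell_0$ must be
matched with $r_0$, and so on up to $\ell_{h-1}$ with $r_{h-1}$. The last hub
is matched with an end and contributes $0$ or $\alpha_k$.
\end{proof}

\subsection{Two ways to withhold}

Fix $k\ge1$. For an instance $G$, let $\new(G)$ be the expected fraction of
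indices $c$ for which $\varphi(G)$ contains $e_{k,c}$. Let $\old(G)$ be the
expected fraction for which it contains some $e_{k',c}$ with $k'<k$ but does
not contain $e_{k,c}$.

\begin{lemma}\label{lem:withhold}
Let $G$ be an instance in which one hospital holds its pool of stage $k$ and
the other holds a subset of its own pool of stage $k$. Let $G'$ result when the
first hospital submits only its pool of stage $k-1$. Let $G''$ result when it
submits only its endpoints of $F_k$. With that hospital's bonuses,
\begin{align}
\alpha_k\old(G)+\beta_k\new(G)&\ge\kappa\,\alpha_k\old(G')-3B_{k-1},
\label{eq:old}\\
\alpha_k\old(G)+\beta_k\new(G)&\ge\kappa\,\beta_k\new(G'')-B_{k-1}.
\label{eq:new}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lane}(ii) and~(iii), the hospital's expected surplus at $G$,
divided by $m$, is at most
\begin{equation}\label{eq:truth}
B_{k-1}+\alpha_k\old(G)+\beta_k\new(G).
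\end{equation}

\emph{Withholding the last paths.} First regard $G'$ as a true instance.
Applying \eqref{eq:kappa} to the withholding of all vertices shows that the
hospital's expected surplus there is nonnegative. By Lemma~\ref{lem:lane}(ii),
its expected total loss under $\varphi(G')$ is at most its expected total
bonus, and hence at most $mB_{k-1}$.

Now let the hospital hold the pool of stage $k$ and induce $G'$. Consider a
realization of $\varphi(G')$ and a submitted lane with loss $L$. The hospital
can match the withheld path of this lane by its default edges. If the submitted
lane is complete and active, it has an unmatched end by
Lemma~\ref{lem:lane}(i). In that case the hospital instead matches the withheld
hub with this end. It earns the bonus $\alpha_k$, and the end of the withheld
path is left unmatched at no loss. Bonuses are nonnegative, so bonus minus loss
in the full lane is at least
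\[
\alpha_k\mathbf 1[\text{active}]-\alpha_k\mathbf 1[L>0]-L
\ \ge\ \alpha_k\mathbf 1[\text{active}]-2L.
\]
The inequality holds because $L>0$ implies $L\ge\eta\ge\alpha_k$. No edge of
$F_k$ is present in $G'$, so the expected fraction of active lanes is
$\old(G')$. The deviation therefore gives an expected surplus of at least
$m(\alpha_k\old(G')-2B_{k-1})$. Combining this with \eqref{eq:kappa},
\eqref{eq:truth}, and $\kappa\le1$ gives \eqref{eq:old}.

\emph{Submitting only the last terminals.} Let the hospital induce $G''$. It
can match all earlier paths by their default edges. If $e_{k,c}$ is not
selected, its terminal comes back unmatched, and the hospital matches path
$(k,c)$ by its default edges too. If $e_{k,c}$ is selected, the hospital uses
the edges $r_{j-1}\ell_j$ for $j=1,\dots,h$ on that path and earns $\beta_k$.
Every lane is complete, so its expected surplus is at least
$m\beta_k\new(G'')$. Combining this with \eqref{eq:kappa} and \eqref{eq:truth}
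gives \eqref{eq:new}.
\end{proof}

\subsection{Adding the claims}

\begin{lemma}\label{lem:accumulate}
We have
\[
\sum_{k=1}^K\kappa^{2(K-k+1)}q_k\ \le\ 1+14K\theta.
\]
\end{lemma}

\begin{proof}
Let $\pi_k$ be the expected fraction of active lanes under
$\varphi(G(X_k,Y_k))$, with $\pi_0=0$. Fix $k\ge1$, and abbreviate $a=a_k$,
$A=A_k$, $B=B_{k-1}$, and $G_k=G(X_k,Y_k)$. Then
\[
\pi_k=\old(G_k)+\new(G_k),\quad
\old(G(X_{k-1},Y_{k-1}))=\pi_{k-1},\quad
\new(G(T_k,S_k))=q_k.
\]
We apply Lemma~\ref{lem:withhold} four times, using \eqref{eq:scales} and
$\theta\le1/2$ to bound the errors.

\emph{Hospital~1's claim.} No edge of $F_k$ is present in $G(X_{k-1},Y_k)$.
Applying \eqref{eq:old} to hospital~2 at this instance and dividing by $a$
gives
\[
\old(G(X_{k-1},Y_k))\ge\kappa\pi_{k-1}-3B/a\ge\kappa\pi_{k-1}-6\theta.
\]
Next apply \eqref{eq:old} to hospital~1 at $G_k$. Using $\new(G_k)\le1$ and
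dividing by $A$ gives
\[
\old(G_k)\ge\kappa\old(G(X_{k-1},Y_k))-(a+3B)/A
\ge\kappa^2\pi_{k-1}-10\theta,
\]
since $(a+3B)/A\le\theta(1+6\theta)\le4\theta$.

\emph{Hospital~2's claim.} No edge of an earlier market is present in
$G(X_k,S_k)$. Applying \eqref{eq:new} to hospital~1 at this instance and
dividing by $a$ gives
\[
\new(G(X_k,S_k))\ge\kappa q_k-B/a\ge\kappa q_k-2\theta.
\]
Next apply \eqref{eq:new} to hospital~2 at $G_k$. Using $\old(G_k)\le1$ and
dividing by $A$ gives
\[
\new(G_k)\ge\kappa\new(G(X_k,S_k))-(a+B)/A\ge\kappa^2q_k-4\theta,
\]
since $(a+B)/A\le\theta(1+2\theta)\le2\theta$.

Adding the two claims yields $\pi_k\ge\kappa^2(\pi_{k-1}+q_k)-14\theta$. The
lemma follows by induction and $\pi_K\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement~(ii) implies~(iii) by averaging. For (iii) implies (i), take
$h\ge1/\varepsilon$, so that every constructed instance belongs to
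$\G_\varepsilon$. Lemma~\ref{lem:accumulate} with $\kappa=1$ gives
$\sum_kq_k\le1+14K\theta$. The match rates do not depend on $\theta$, so
letting $\theta\to0$ proves~(i).

For (i) implies (ii), define a deterministic mechanism $\varphi^k$ as follows.
Hospital $i\in\{1,2\}$ \emph{consents} if its reported set $V_i$ satisfies
\[
m+2\opt(V_i\setminus V(F_k))\ge2\opt(V_i).
\]
If all edges of $F_k$ are present with weight one and both hospitals consent,
$\varphi^k$ selects $F_k$. It selects no other external edge. In either case,
it gives each hospital a maximum-weight internal matching of its remaining
vertices. Let $\varphi^0$ always select just these internal matchings.

Each of these mechanisms is SP. After any deviation, hospital $i\in\{1,2\}$
obtains at most the left side of the displayed inequality if $F_k$ is selected
and at most the right side otherwise, both evaluated at its true vertex set. If
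some report of its own leads to $F_k$, then $F_k$ is present in the true
instance and the other hospital consents. Truthful reporting then yields the
larger of the two sides. If no report leads to $F_k$, truthful reporting yields
the right side. A hospital that can never receive an external edge obtains
$2\opt(V_i)$ and can do no better.

Choose $\varphi^k$ with probability $q_k$ and $\varphi^0$ with the remaining
probability. In $F_k\cup\Gamma$, the mechanism $\varphi^k$ selects all of
$F_k$, and the others select none of it. The match rate is $q_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $K>m/\gamma$ vertex-disjoint plain markets of size $m$ and an empty
background. By Theorem~\ref{thm:main}, one of them has match rate at most
$1/K$. Its expected number of exchanges is at most $m/K<\gamma$, while its
maximum weight is $m$. Since $\gamma$ is arbitrary, there is no finite ratio.

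If $n\ge2m$, form $m$ disjoint groups of two hospitals. For each group, fix $K$
vertex-disjoint edges of weight one between its members. Draw one edge
uniformly and independently for each group, and let the instance consist of the
drawn edges. Condition on the draws of all groups but one, and treat them as
the background. Theorem~\ref{thm:main}, applied to the two hospitals in the
remaining group, shows that their edge is selected with conditional probability
at most $1/K$. The expected number of exchanges is thus at most $m/K$ on
average over the draws, and hence for some instance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Take $m=h=1$ and an empty background. A mechanism with ratio $\rho$ has
$q_k\ge1/\rho$ for every $k$.

For part~(i), assume $N\ge8$ and set $K=\lfloor N/8\rfloor$. Each hospital has
at most $K$ paths of four vertices, and all weights lie in $[1,2]$. Letting
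$\theta\to0$ in Lemma~\ref{lem:accumulate} gives $K/\rho\le1$.

For part~(ii), set $\theta=1/(28K)$. Every bonus is an integer multiple of
$\theta^{2K}$. Multiplying all weights by $2(28K)^{2K}$ therefore makes them
positive integers no larger than $W$. A common rescaling preserves every
incentive and welfare comparison used in the proof of
Lemma~\ref{lem:accumulate}. Hence $K/\rho\le1+14K\theta=3/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Condition \eqref{eq:kappa} holds with $\kappa=1/(1+\delta)$. Take
$h\ge1/\varepsilon$ and an empty background. If the ratio is $\rho$, then
$q_k\ge1/\rho$ for every $k$. Letting $\theta\to0$ and then $K\to\infty$ in
Lemma~\ref{lem:accumulate} gives
\[
\rho\ge\sum_{j=1}^\infty\kappa^{2j}=\frac1{2\delta+\delta^2}.\qedhere
\]
\end{proof}

\section{Proofs without recourse}\label{app:norecourse}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
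Suppose the mechanism selects each of $ts$ and $t's'$ when that edge is the
whole instance, where hospital~1 owns $t$ and $t'$. Form the instance $G$ in
Figure~\ref{fig:cycle} with $\delta=\min\{\varepsilon,1/4\}$.

In $G-\{b,t'\}$, the only external edge is $ts$. Hospital~2 could withhold
$\{b',s'\}$, receive $ts$, and obtain $1+2=3$. Without $ts$, it obtains at most
$2+2\delta<3$. The mechanism must therefore select $ts$ in $G-\{b,t'\}$.

In $G$, hospital~1 can thus obtain $1+2(1+\delta)$ by withholding $\{b,t'\}$.
A matching of $G$ gives it this much only if it contains $ts$ and $bt'$.
Symmetrically, hospital~2 can obtain $1+2(1+\delta)$ by withholding
$\{b',s\}$, so the matching must contain $t's'$ and $b's$. But $ts$ and $b's$
share the vertex $s$, a contradiction.

For the second assertion, take $K$ vertex-disjoint plain markets of size one.
Every deterministic mechanism in the lottery selects the edge in at most one of
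them. Some edge is therefore selected with probability at most $1/K$, and $K$
is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norecourse}]
Let $M^{\mathrm{ext}}$ denote the external edges of a matching $M$. The total
score of $M$ is $\sum_i\lambda_iu_i(M)-w(M^{\mathrm{ext}})$. Let
$\Phi_G(\lambda)$ be the maximum score in $G$, and let $M_\lambda$ be the
selected matching.

\emph{Incentives.} Fix $i$ and $\lambda_{-i}$. As a function of $\lambda_i$,
$\Phi_G$ is the maximum of finitely many affine functions. Outside a finite
set, it is differentiable with derivative $u_i(M_\lambda)$. Hence
\begin{equation}\label{eq:envelope}
\int_0^1u_i(M_\lambda)\,d\lambda_i
=\Phi_G(1,\lambda_{-i})-\Phi_G(0,\lambda_{-i}).
\end{equation}
Let $H\subseteq V_i$. At $\lambda_i=0$, every edge incident to $V_i$ has a
nonpositive score, so
\[
\Phi_G(0,\lambda_{-i})=\Phi_{G-V_i}(0,\lambda_{-i})
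=\Phi_{G-H}(0,\lambda_{-i}).
\]
At $\lambda_i=1$, an internal edge of hospital $i$ scores twice its weight.
Adding a maximum-weight matching of $H$ to a maximum-score matching of $G-H$
shows that
\[
\Phi_G(1,\lambda_{-i})\ge\Phi_{G-H}(1,\lambda_{-i})+2\opt(H).
\]
Apply \eqref{eq:envelope} to $G$ and to $G-H$, and average over
$\lambda_{-i}$. This proves SP without recourse.

\emph{Welfare.} Let $I=\sum_i\opt(V_i)$. Every hospital has a nonnegative
expected surplus, and total utility is twice the weight. Therefore
$I\le\E\,w(M_\lambda)$.

An external edge scores at most its weight. An internal edge $e$ of hospital
$i$ scores at most $w(e)+(2\lambda_i-1)^+w(e)$, where $x^+=\max\{x,0\}$. The
internal edges of hospital $i$ in $M_\lambda$ have total weight at most
$\opt(V_i)$, and $\E(2\lambda_i-1)^+=1/4$. It follows that
\[
\E\,\Phi_G(\lambda)\le\E\,w(M_\lambda)+\tfrac14I\le\tfrac54\,\E\,w(M_\lambda).
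\]

Now take a maximum-weight matching of $G$ and, for each $\lambda$, keep its
edges of positive score. An internal edge $e$ contributes
$\E(2\lambda_i)w(e)=w(e)$ in expectation. An external edge contributes
$\E(\lambda_i+\lambda_j-1)^+w(e)=w(e)/6$. Thus
$\E\,\Phi_G(\lambda)\ge\opt(G)/6$. The two bounds give
$\E\,w(M_\lambda)\ge\frac2{15}\opt(G)$.
\end{proof}

\end{document}
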